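# Crowded transport in any dimension: maximal flow, canard surfaces and shock selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small-diffusion limit of the stationary Burger–Pietschmann model for crowded transport in every dimension d ≥ 2. For any Lipschitz domain and any Sobolev velocity field, the current converges to the value of a max-flow/min-cut problem. Each streamline selects its own phase. This produces canard surfaces and gives an exact criterion for the one-dimensional area-averaged model to predict the right current. For incompressible fields we also resolve the coexistence line, where the inviscid problem has infinitely many solutions. Diffusion selects a unique shock surface, which solves an elliptic obstacle problem and is equidistant from entrance and exit in a Finsler distance.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $n$, and put $f(\rho)=\rho(1-\rho)$. The model of Burger and Pietschmann [1] for a stationary crowd of density $\rho$ is

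$$\operatorname{div}j=0,\quad j=-\varepsilon\nabla\rho+f(\rho)u\ \text{ in }\Omega,\qquad j\cdot n=\beta\rho-\alpha(1-\rho)\ \text{ on }\partial\Omega. \tag{1}$$

Throughout, $u\in W^{1,1}\cap L^2(\Omega;\mathbb R^d)$. The rates $\alpha,\beta\in L^\infty(\partial\Omega)$ are nonnegative, with $\alpha\beta=0$ and $\alpha+\beta\not\equiv0$. The entrance is $\{\alpha>0\}$, the exit is $\{\beta>0\}$, and the rest of the boundary is wall. There is a unique solution $0\le\rho_\varepsilon\le1$ (Lemma 5). The problem is to find the limits, as $\varepsilon\to0$, of $\rho_\varepsilon$ and of the current

$$J_\varepsilon=\int_{\partial\Omega}\alpha(1-\rho_\varepsilon).$$

**Previous results.**

- Burger and Pietschmann [1] proved existence. They predicted low-density, high-density and maximal-current phases, proved this in one dimension with $u\equiv1$, and studied two dimensions numerically.
- Iuorio, Jankowiak, Szmolyan and Wolfram replaced (1) by an ODE, by assuming that $\rho$ is constant on cross-sections. They found its limit for monotone corridors [2] and for corridors with a bottleneck [3], where the profile follows a canard. They left open both the phase boundaries carrying continua of singular solutions and the question whether the ODE captures the two-dimensional model.
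- Bahadoran [4] proved a multidimensional phase diagram for particle systems and stationary entropy solutions. It concerns spatially homogeneous fluxes in slabs and perturbed slabs, away from coexistence.
- In one dimension, the position of a viscous shock is known to be fixed by exponentially small boundary effects [5, 6]. In several dimensions, Goodman [7] showed that small perturbations of a planar front spread diffusively. Internal layers for multidimensional equations with reaction terms are studied in [8].

We know of no earlier determination of the limit of (1) for general geometries in dimension $d\ge2$. Theorems 1–3 below provide it, with one restriction. The limiting current is always determined. The limiting density between two exactly tied constraints on a streamline is determined only in the incompressible setting of Theorem 3. In particular, we do not locate the shock on the degenerate curves of [3].

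## 2. Results

### The current

Put $m=|u\cdot n|$ and $\partial_\pm=\{\pm u\cdot n>0\}\subset\partial\Omega$. Define

$$r=\min(\alpha/m,\tfrac12)\ \text{ on }\partial_-,\qquad r=\min(\beta/m,\tfrac12)\ \text{ on }\partial_+.$$

A *flow* is a function $0\le\lambda\in L^\infty(\Omega)$ with $\operatorname{div}(\lambda u)=0$. By Lemma 6 it has a trace on $\partial_-\cup\partial_+$. Its *value* is $J(\lambda)=\int_{\partial_-}m\lambda=\int_{\partial_+}m\lambda$. A flow is *admissible* if $\lambda\le\frac14$ in $\Omega$ and $\lambda\le f(r)$ on $\partial_\pm$.

**Theorem 1 (maximal flow).** As $\varepsilon\to0$, the current $J_\varepsilon$ converges to

$$J_0=\max_{\lambda\text{ admissible}}J(\lambda)=\inf_{\varphi}\Big\{\frac14\int_\Omega(u\cdot\nabla\varphi)^++\int_{\partial_-}mf(r)\,\varphi+\int_{\partial_+}mf(r)(1-\varphi)\Big\},$$

where $\varphi$ ranges over Lipschitz functions $\bar\Omega\to[0,1]$.

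Suppose also that $u\cdot\nabla V>0$ a.e. for some $V\in H^1(\Omega)$. Then there is a pointwise largest admissible flow $\lambda^*$, and $f(\rho_\varepsilon)\to\lambda^*$ and $j_\varepsilon\to\lambda^*u$ strongly in $L^2(\Omega)$.

By the coarea formula, the expression in braces is the average capacity of the cuts $\{\varphi=t\}$, as in Strang's continuous max-flow/min-cut theorem [9].

### The density

A *tube* is a smooth embedding $X:[0,1]\times\bar\omega\to\bar\Omega$, where $\omega\subset\mathbb R^{d-1}$ is a smooth bounded domain, such that:

- $T=X((0,1)\times\omega)$ lies in $\Omega$, and the two ends $X(\{0,1\}\times\omega)$ lie in $\partial\Omega$;
- $X([0,1]\times\omega)$ is relatively open in $\bar\Omega$;
- $u\circ X=\kappa\,\partial_sX$ for a smooth function $\kappa(s,y)>0$.

We use $(s,y)$ as coordinates on $T$. The *width* of the streamline $y$ is $k=\kappa|\det DX|$. Thus $u\cdot\nabla\zeta\,dx=k\,\partial_s\zeta\,ds\,dy$, and $m\,d\mathcal H^{d-1}=k\,dy$ on the ends. Set

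$$\operatorname{cap}(s,y)=\begin{cases}k/4,&0<s<1,\\ kf(r),&s\in\{0,1\},\end{cases}\qquad Q(y)=\min_{0\le s\le1}\operatorname{cap}(s,y).$$

Let $s_-(y)\le s_+(y)$ be the first and last minimisers, which exist by lower semicontinuity. Write $\rho_\pm(\lambda)=\frac12(1\pm\sqrt{1-4\lambda})$.

**Theorem 2 (profile).** In every tube, $f(\rho_\varepsilon)\to Q/k$ in $L^1(T)$. Moreover, in $L^1$,

$$\rho_\varepsilon\to\rho_+(Q/k)\ \text{ on }\{s<s_-(y)\},\qquad \rho_\varepsilon\to\rho_-(Q/k)\ \text{ on }\{s>s_+(y)\}.$$

Suppose a streamline has a single minimiser $s_*$. It has low density if $s_*=0$ and high density if $s_*=1$. If $0<s_*<1$, the density passes from high to low through $\frac12$. These passage points form the multidimensional counterpart of the canard point of [3], and they lie in $\{\operatorname{div}u=0\}$. No nondegeneracy of the minimum is needed.

### Coexistence

Suppose now that $\Omega=T$ is a single tube with ends $\Gamma=\{s=0\}$ and $\Sigma=\{s=1\}$, and that $\operatorname{div}u=0$. Then $k=k(y)$. Let $\alpha=r_0m\mathbf 1_\Gamma$ and $\beta=r_1m\mathbf 1_\Sigma$ with constants $r_0,r_1>0$. The incompressible case of [1] has $m=1$ on both ends.

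Theorem 2 gives the three phases predicted in [1]:

- $\rho_\varepsilon\to r_0$ if $r_0<\min(r_1,\frac12)$;
- $\rho_\varepsilon\to1-r_1$ if $r_1<\min(r_0,\frac12)$;
- $\rho_\varepsilon\to\frac12$ if $r_0,r_1\ge\frac12$.

There remains the line $r_0=r_1=r<\frac12$. On it, a jump from $r$ to $1-r$ across *any* cross-section $S_h=\{s=h(y)\}$ is a stationary entropy solution of the inviscid equation.

To state which one is selected, write

$$G=|\det DX|\,DX^{-1}DX^{-\mathsf T}=\begin{pmatrix}*&b^{\mathsf T}\\ b&A\end{pmatrix},\qquad \mathcal F_h=A(h,y)\nabla h-b(h,y),$$

with blocks corresponding to $(s,y)$. The condition $\mathcal F_h=0$ says that the Euclidean gradient of $s-h(y)$ is parallel to $\partial_sX$, that is, $S_h\perp u$. Let $\mathcal K=\{g\in H^1(\omega):0\le g\le1\}$. For $F,F'\subset\bar\Omega$ put

$$D(F,F')=\inf_\pi\int\tfrac12\big(|u(\pi)||\dot\pi|+u(\pi)\cdot\dot\pi\big)\,dt,$$

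the infimum being over Lipschitz paths in $\bar\Omega$ from $F$ to $F'$.

**Theorem 3 (shock selection).** There is exactly one $h\in\mathcal K\cap C(\bar\omega)$ such that

$$\int_\omega\mathcal F_h\cdot\nabla(g-h)\,dy\ge0\quad\text{for all }g\in\mathcal K, \tag{2}$$

$$D(\Gamma,S_h)=D(S_h,\Sigma). \tag{3}$$

If $r_0=r_1=r\in(0,\frac12)$, then

$$\rho_\varepsilon\to r\,\mathbf 1_{\{s<h\}}+(1-r)\mathbf 1_{\{s>h\}}\ \text{ in }L^1(\Omega),\qquad -\varepsilon\log(J_0-J_\varepsilon)\to(1-2r)\,D(\Gamma,S_h).$$

In particular:

(a) If $d=2$ and some cross-section is orthogonal to $u$, then $S_h$ is orthogonal to $u$.

(b) If $u=\nabla V$ and $\max_\Gamma V\le\min_\Sigma V$, then $S_h=\{V=\frac12(\max_\Gamma V+\min_\Sigma V)\}$.

Condition (2) comes from a balance at order $\varepsilon$, and (3) from a balance of exponentially small terms.

### The one-dimensional reduction

Let $\Omega$ be a single tube with $s=x_1$, with $m=1$ on its ends, and with constant rates $\alpha$ on $\{s=0\}$ and $\beta$ on $\{s=1\}$. We no longer assume $\operatorname{div}u=0$. The width function of [2, 3] is $K(s)=\int_{\{x_1=s\}}u_1=\int_\omega k(s,y)\,dy$. Their singular profiles carry the current

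$$J^{\rm 1D}=\min\{K(0)f(\alpha\wedge\tfrac12),\ \tfrac14\min K,\ K(1)f(\beta\wedge\tfrac12)\}.$$

**Corollary 4.** We have $J_0\le J^{\rm 1D}$. Equality holds if and only if one value of $s$ minimises $\operatorname{cap}(\cdot,y)$ for all $y$.

*Proof.* Theorems 1 and 2 give $J_0=\int\min_s\operatorname{cap}\,dy$, whereas $J^{\rm 1D}=\min_s\int\operatorname{cap}\,dy$. Both integrands are continuous in $y$. ∎

*Example: a bottleneck.* Let $\Omega=\{0<x_1<1,\ |x_2|<W(x_1)\}$, with $W>0$ smooth and $W'(0)=W'(1)=0$. Let $u$ be the unit field along the curves $x_2=yW(x_1)$. This satisfies the assumptions of [2]. For $\alpha,\beta\ge\frac12$,

$$J_0=\frac14\int_{-1}^1\min_s\frac{W(s)}{\sqrt{1+y^2W'(s)^2}}\,dy.$$

Taking $y=0$ shows that a common minimiser must minimise $W$. Hence the one-dimensional current is correct exactly when $W\ge(\min W)\sqrt{1+W'^2}$ everywhere. The borderline shape is the catenary.

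*Example: shortest paths.* Let $\Omega$ be a simple polygon whose exit is an edge, and let $u$ be the unit direction of the shortest path to the exit, as proposed in [2]. This field is continuous in $\Omega$. On each of finitely many cells it is either normal to the exit or points at a vertex $v$. So $u\in W^{1,1}$ and Theorem 1 applies. In a cell of the second kind, $|x-v|\lambda$ is constant along rays ending at $v$, so every flow vanishes there. For an L-shaped corridor with doors at its two ends, this gives $J_\varepsilon\to0$.

## 3. Preliminaries

The weak form of (1) is

$$\int_\Omega j\cdot\nabla\zeta=\int_{\partial\Omega}\big(\beta\rho-\alpha(1-\rho)\big)\zeta,\qquad\zeta\in H^1(\Omega). \tag{4}$$

Subsolutions satisfy this with $\ge$ for all $\zeta\ge0$, and supersolutions with $\le$. We extend $f$ by zero outside $[0,1]$ and put $\Phi(\rho)=\int_0^\rho f$. The problem has the symmetry

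$$(\rho,u,\alpha,\beta)\mapsto(1-\rho,-u,\beta,\alpha). \tag{5}$$

**Lemma 5.** Subsolutions lie below supersolutions. There is a unique solution, and it satisfies $0\le\rho_\varepsilon\le1$ and $\varepsilon\int|\nabla\rho_\varepsilon|^2\le C$.

*Proof.* Let $z$ be the positive part of a subsolution minus a supersolution, and let $L=\log(1+z/\delta)$. The standard test function $z/(\delta(\delta+z))$ gives

$$\varepsilon\int|\nabla L|^2+\int_{\partial\Omega}(\alpha+\beta)\frac{z^2}{\delta(\delta+z)}\le\int|u||\nabla L|.$$

Both terms on the left therefore stay bounded as $\delta\to0$. So $z=0$ on $\{\alpha+\beta>0\}$. By Poincaré's inequality $L$ is bounded in $L^2$, and hence $z=0$.

Freezing the argument of $f$ in (4) gives a coercive linear problem whose solutions lie in a fixed bounded subset of $H^1$. Schauder's theorem in $L^2$ gives a solution. The constants $0$ and $1$ are a sub- and a supersolution. Finally, $\zeta=\rho$ gives $\varepsilon\int|\nabla\rho|^2\le\int u\cdot\nabla\Phi(\rho)+C$, which is bounded after an integration by parts. ∎

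The next lemma is the DiPerna–Lions commutator argument [10], used up to the boundary as in [11].

**Lemma 6.** For every flow $\lambda$ there are $\lambda_\eta\in C^\infty(\bar\Omega)$, with $0\le\lambda_\eta\le\|\lambda\|_\infty$, such that $\lambda_\eta\to\lambda$ and $\operatorname{div}(\lambda_\eta u)\to0$ in $L^1(\Omega)$. They converge in $L^1(\partial\Omega,m\,d\mathcal H^{d-1})$ to a trace, characterised by

$$\int_\Omega\lambda u\cdot\nabla\varphi=\int_{\partial\Omega}\lambda\varphi\,u\cdot n\quad\text{for all Lipschitz }\varphi.$$

*Proof.* Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\theta_i)$ on $\bar\Omega$ and mollifiers $\varrho^i$ such that $x-\eta\operatorname{supp}\varrho^i\subset\Omega$ for $x\in\bar\Omega\cap\operatorname{supp}\theta_i$ and small $\eta$. Put $\lambda_\eta=\sum\theta_i(\lambda*\varrho^i_\eta)$. For such $x$, the equation $\operatorname{div}(\lambda u)=0$ gives

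$$u\cdot\nabla(\lambda*\varrho^i_\eta)(x)=\int\lambda(x-\eta z)\,\frac{u(x)-u(x-\eta z)}\eta\cdot\nabla\varrho^i(z)\,dz.$$

This tends in $L^1$ to $\lambda\int(Du\,z)\cdot\nabla\varrho^i\,dz=-\lambda\operatorname{div}u$. Since $\sum\nabla\theta_i=0$, it follows that $\operatorname{div}(\lambda_\eta u)\to0$ in $L^1$.

Consequently $\operatorname{div}(|\lambda_\eta-\lambda_{\eta'}|u)\to0$ in $L^1$. So $\int_{\partial\Omega}|\lambda_\eta-\lambda_{\eta'}|\psi\,u\cdot n\to0$ for every smooth $\psi$. Approximating $\operatorname{sign}(u\cdot n)$ by such $\psi$ shows that the boundary values are Cauchy. Green's formula passes to the limit. ∎

**Boundary cutoffs.** There are Lipschitz functions $0\le\chi_\delta\le1$, equal to $1$ on $\partial\Omega$ and tending to $0$ in $\Omega$, such that

$$\limsup_{\delta\to0}\int_\Omega\varphi\,(u\cdot\nabla\chi_\delta)^\pm\le\int_{\partial\Omega}\varphi\,(u\cdot n)^\pm\qquad(0\le\varphi\in C(\bar\Omega)). \tag{6}$$

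In a chart where $\Omega=\{x_d>\ell(x')\}$, take $(1-(x_d-\ell(x'))/\delta)^+$. Then (6) follows because $u(x',\ell(x')+t)$ converges in $L^1$ to the trace as $t\downarrow0$. Glue the charts by a partition of unity.

**Harnack's inequality (H).** Let $O$ be a bounded Lipschitz domain, $M$ a bounded uniformly elliptic matrix, and $B,\gamma$ bounded. There is a constant $C$, depending only on $O$ and these bounds, with the following property for small $\varepsilon$ and $x\in\bar O$. If $v\ge0$ satisfies

$$\int_O(\varepsilon M\nabla v+Bv)\cdot\nabla\zeta+\int_{\partial O}\gamma v\zeta=0$$

for all $\zeta$ supported within distance $C\varepsilon$ of $x$, then $\sup v\le C\inf v$ on $\{x'\in O:|x'-x|<\varepsilon\}$.

To see this, dilate by $1/\varepsilon$ and flatten the boundary. Write the boundary term as $-\int\gamma(x')\,\partial_d(v\zeta)$, and reflect evenly. The result is a uniformly elliptic divergence-form equation with bounded coefficients, to which [12, Theorem 8.20] applies.

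## 4. Proofs of Theorems 1 and 2

Take any sequence $\varepsilon\to0$. Along a subsequence, $\rho_\varepsilon$ generates a Young measure $\nu_x$, and $j_\varepsilon\cdot n$ converges weakly-* to some $q\in L^\infty(\partial\Omega)$. We write $\langle\cdot\rangle$ for averages with respect to $\nu_x$. It suffices to identify the limits along this subsequence.

We use the demand and supply functions of traffic theory [13],

$$f_\uparrow(\rho)=f(\rho\wedge\tfrac12),\qquad f_\downarrow(\rho)=f(\rho\vee\tfrac12),\qquad f=\min(f_\uparrow,f_\downarrow).$$

The key estimate is a Kruzhkov-type inequality [14] from which the exit has been eliminated.

**Lemma 7.** Let $p\in C^\infty(\bar\Omega)$ with $0\le p\le\frac12$, and put $g_p=\langle(f(p)-f_\uparrow)^+\rangle$. For every Lipschitz $\varphi\ge0$,

$$\limsup_{\varepsilon\to0}\int_{\partial_-}\varphi\,\alpha(p-\rho_\varepsilon)^+\le\int_\Omega g_p\,u\cdot\nabla\varphi+\int_\Omega\varphi\,|\operatorname{div}(f(p)u)|+\int_{\partial_-}\varphi\,(m+\beta)(p-r)^+. \tag{7}$$

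*Proof.* Put $z=p-\rho$ and $\zeta=\varphi\min(z^+/\tau,1)$. By (4) and Green's formula,

$$\int_{\partial\Omega}(f(p)u-j)\cdot n\,\zeta=\int\zeta\operatorname{div}(f(p)u)+\int(f(p)-f(\rho))\,u\cdot\nabla\zeta+\varepsilon\int\nabla\rho\cdot\nabla\zeta.$$

In the last term write $\nabla\rho=\nabla p-\nabla z$. Green's formula gives $\varepsilon\int\nabla p\cdot\nabla\zeta\le C\varepsilon$. Lemma 5 gives $-\varepsilon\int\nabla z\cdot\nabla\zeta\le\varepsilon\int|\nabla z||\nabla\varphi|\le C\sqrt\varepsilon$. Both bounds are uniform in $\tau$.

In the middle term, the part containing $\nabla z$ is at most $\int_{\{0<z<\tau\}}\varphi|u||\nabla z|$, which tends to zero with $\tau$. Also $(f(p)-f(\rho))\mathbf 1_{\{\rho<p\}}=(f(p)-f_\uparrow(\rho))^+$. Letting $\tau\to0$ and then $\varepsilon\to0$, we obtain

$$\limsup_{\varepsilon\to0}\int_{\partial\Omega}\varphi B_\varepsilon\le\int g_p\,u\cdot\nabla\varphi+\int\varphi\,|\operatorname{div}(f(p)u)|, \tag{8}$$

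where $B_\varepsilon=\big(f(p)u\cdot n+\alpha(1-\rho)-\beta\rho\big)\mathbf 1_{\{\rho<p\}}$.

Outside $\partial_-$ we have $B_\varepsilon\ge-\beta$. On $\partial_-$ we have $\alpha\ge mr$ and $\beta r=0$, so

$$B_\varepsilon=\big(\alpha(p-\rho)+(1-p)(\alpha-mp)-\beta\rho\big)\mathbf 1_{\{\rho<p\}}\ge\alpha(p-\rho)^+-(m+\beta)(p-r)^+.$$

Let $\psi:\bar\Omega\to[0,1]$ be smooth. Apply (8) to $\varphi\,(1-(1-\psi)\chi_\delta)$, whose boundary value is $\varphi\psi$, and let $\delta\to0$. Since $0\le g_p\le1$, (6) yields (7) up to the additional error

$$\int_{\partial_-}\varphi(1-\psi)(m+\alpha)+\int_{\partial\Omega\setminus\partial_-}\varphi\psi\beta.$$

This error vanishes as $\psi\to\mathbf 1_{\partial_-}$ a.e. on $\partial\Omega$. ∎

### Proof of Theorem 1

*The limit is admissible.* Since $\varepsilon\nabla\rho_\varepsilon\to0$ in $L^2$, the function $\bar\lambda=\langle f\rangle\le\frac14$ is a flow, with $\bar\lambda\,u\cdot n=q$ on the boundary. We have $q\le0$ on $\{\alpha>0\}$ and $q\ge0$ elsewhere. Therefore $J_\varepsilon\to\int q^-=J(\bar\lambda)$.

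In (7) take $\varphi=\psi\chi_\delta$. Let $\delta\to0$, using (6). Then let $\psi\to\mathbf 1_{\partial_-}$, and finally let $p\to r$ a.e. on $\partial_-$. This gives $\int_{\partial_-}\alpha(r-\rho_\varepsilon)^+\to0$, so $m\bar\lambda\le\alpha(1-r)$ on $\partial_-$.

Where $r<\frac12$, this says $\bar\lambda\le f(r)$. Where $r=\frac12$, that bound follows from Lemma 6. By (5) it also holds on $\partial_+$.

*The limit is maximal.* Let $\lambda$ be any admissible flow. Apply (7) with the smooth function $p=\rho_-((1-\eta)\lambda_\eta)$, and let $\eta\to0$. By Lemma 6 the last two terms of (7) vanish. Hence $g=\langle(\lambda-f_\uparrow)^+\rangle$ satisfies

$$\int g\,u\cdot\nabla\varphi\ge0\quad\text{for all Lipschitz }\varphi\ge0.$$

Adding a constant to $\varphi$ does not change the integral, so it vanishes for every Lipschitz $\varphi$. Thus $g$ is a flow of value zero. By (5), so is $g'=\langle(\lambda-f_\downarrow)^+\rangle$.

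The function $\bar\lambda+g+g'-\lambda$ is nonnegative, so it is a flow. Its value is $J(\bar\lambda)-J(\lambda)$, which is therefore nonnegative. This proves $J_\varepsilon\to\max J(\lambda)$.

*Strong convergence.* If $V$ exists, then $\int(g+g')\,u\cdot\nabla V=0$ by density, so $g=g'=0$. Hence $f\ge\lambda(x)$ holds $\nu_x$-a.e. for a.e. $x$. It follows that $\bar\lambda$ is the largest admissible flow. Taking $\lambda=\bar\lambda=\langle f\rangle$ shows that $f$ is $\nu_x$-a.e. constant. So $f(\rho_\varepsilon)\to\bar\lambda$ in measure, and the $L^2$ limits follow.

*Duality.* For $0\le\lambda\le\frac14$ on $\Omega$, $0\le\ell\le f(r)$ on $\partial_\pm$, and real Lipschitz $\varphi$, put

$$\mathcal L=\int_\Omega\lambda\,u\cdot\nabla\varphi+\int_{\partial_-}m\ell\varphi+\int_{\partial_+}m\ell(1-\varphi).$$

The infimum over $\varphi$ is $J(\lambda)$ if $\lambda$ is a flow with trace $\ell$, and $-\infty$ otherwise. The supremum over $(\lambda,\ell)$ is

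$$\frac14\int(u\cdot\nabla\varphi)^++\int_{\partial_-}mf(r)\varphi^++\int_{\partial_+}mf(r)(1-\varphi)^+,$$

which does not increase when $\varphi$ is truncated to $[0,1]$. The pairs $(\lambda,\ell)$ form a weak-* compact convex set, and $\mathcal L$ is affine and continuous in each argument. The minimax theorem finishes the proof. ∎

### Proof of Theorem 2

The flow $\bar\lambda$ is admissible. So $k\bar\lambda$ is independent of $s$ in $T$, and $k\langle f\rangle\le Q$.

Fix $t\in(0,1)$ and put $Q_t(y)=\min_{s\le t}\operatorname{cap}(s,y)$. Choose smooth functions $Q^i\to Q_t$ a.e., with $0\le Q^i<\frac14\min_{s\le t}k$ on $\bar\omega$. Let $\varphi=(t-s)^+\psi(y)$ with $0\le\psi\in C_c^\infty(\omega)$, extended by zero.

Apply (7) with a smooth $p_i$ equal to $\rho_-(Q^i/k)$ near $\operatorname{supp}\varphi$. The divergence term is zero, and the last term tends to zero as $i\to\infty$. We obtain

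$$\int_{\{s<t\}}\psi\,\langle(Q_t-kf_\uparrow)^+\rangle\,ds\,dy\le0.$$

Use this for all rational $t$. For a.e. $x\in T$ and $\nu_x$-a.e. $\rho$, it gives $kf_\uparrow(\rho)\ge Q$, with strict inequality if $s<s_-(y)$. By (5), $kf_\downarrow(\rho)\ge Q$, with strict inequality if $s>s_+(y)$.

Thus $kf(\rho)\ge Q\ge k\langle f\rangle$, which forces $kf(\rho)=Q$. If $s<s_-$, then $f_\uparrow(\rho)>f(\rho)$, so $\rho>\frac12$ and $\rho=\rho_+(Q/k)$. If $s>s_+$, then likewise $\rho=\rho_-(Q/k)$. A Dirac Young measure implies strong convergence. ∎

## 5. Proof of Theorem 3

### Step 1. Uniqueness of the surface

**Lemma 8.** Every solution $h\in\mathcal K$ of (2) is Hölder continuous on $\bar\omega$. Two distinct solutions are strictly ordered on $\bar\omega$, and both satisfy

$$\int_\omega\mathcal F_h\cdot\nabla\phi=0\quad\text{for all }\phi\in H^1(\omega). \tag{9}$$

*Proof.* For $t\in[0,1]$ and smooth $0\le\theta\le1$, the functions $h\mp\theta^2(h-t)^\pm$ lie in $\mathcal K$. So (2) gives

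$$\int\theta^2|\nabla(h-t)^\pm|^2\le C\int|\nabla\theta|^2\big((h-t)^\pm\big)^2+C\,\big|\{\pm(h-t)>0\}\cap\operatorname{supp}\theta\big|.$$

Here $\theta$ need not vanish on $\partial\omega$. By De Giorgi's theorem [15, Chapter 2], a bounded function satisfying these inequalities is Hölder continuous. At the boundary one first flattens and reflects. For $d=2$ the Sobolev embedding suffices.

Let $h_1,h_2$ be solutions with $z=(h_1-h_2)^+\not\equiv0$. For smooth $0\le\phi\le1$ put $v=\phi\,\delta z/(\delta+z)$. Since $0\le v\le z$, both $h_1-v$ and $h_2+v$ lie in $\mathcal K$. Therefore

$$\int\mathcal F_{h_1}\cdot\nabla v\le0\le\int\mathcal F_{h_2}\cdot\nabla v. \tag{10}$$

On $\{z>0\}$ we have $\mathcal F_{h_1}-\mathcal F_{h_2}=A(h_1,y)\nabla z+Bz$, with $|B|\le C(1+|\nabla h_2|)$. Taking $\phi=1$ shows that $L=\log(1+z/\delta)$ satisfies $\|\nabla L\|_2\le C\|B\|_2$. If $z$ vanished on a set of positive measure, Poincaré's inequality and $\delta\to0$ would give $z\equiv0$. Hence $z>0$ a.e.

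Now

$$\frac{\nabla v}\delta=\frac z{\delta+z}\nabla\phi+\phi\,\frac\delta{\delta+z}\nabla L\rightharpoonup\nabla\phi\quad\text{in }L^2.$$

Using (10) for both $\phi$ and $1-\phi$ gives (9) for $h_1$ and $h_2$. This is a linear conormal problem with Hölder coefficients, so Schauder theory gives $h_i\in C^1(\bar\omega)$. Thus $B$ is bounded. Subtracting the two equations and applying (H) gives $z>0$ on $\bar\omega$. ∎

Call a Lipschitz function $U$ *subcritical* if $|\nabla U|^2\le u\cdot\nabla U$ a.e. The set $\{p:|p|^2\le u\cdot p\}$ is the ball with centre $u/2$ and radius $|u|/2$. Its support function is the integrand defining $D$. This has three consequences.

- A subcritical function increases along a path by at most the $D$-length of the path. To see this, push the path slightly into $\Omega$ and mollify.
- The function $-D(\cdot,F)$ is subcritical, by the triangle inequality.
- For smooth $g$ and small $c>0$, the function $c\,(s-g(y))$ is subcritical with strict inequality, because $u\cdot\nabla(s-g)=\kappa>0$.

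Suppose that $h_1>h_2$ both satisfy (2) and (3). Choosing a smooth $g$ strictly between them shows that $D(S_{h_2},S_{h_1})>0$. Every path from $\Gamma$ to $S_{h_1}$ meets $S_{h_2}$, and every path from $S_{h_2}$ to $\Sigma$ meets $S_{h_1}$. Hence

$$D(\Gamma,S_{h_1})>D(\Gamma,S_{h_2})=D(S_{h_2},\Sigma)\ge D(S_{h_1},\Sigma),$$

which contradicts (3). This proves uniqueness.

It remains to show that every sequence $\varepsilon\to0$ has a subsequence along which the stated limits hold, for some $h$ satisfying (2) and (3).

### Step 2. Normalisation and basic estimates

The constants $r$ and $1-r$ are a sub- and a supersolution. So, with $a=1-2r$, the function $w=(\rho_\varepsilon-r)/a$ takes values in $[0,1]$. Note that $f(\rho_\varepsilon)-f(r)=a^2f(w)$.

**From now on we write $\varepsilon$ for $\varepsilon/a$.** With $\gamma=rm/a$, which is bounded below by a positive constant on $\Gamma\cup\Sigma$, equation (4) becomes

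$$\int_\Omega\big(-\varepsilon\nabla w+f(w)u\big)\cdot\nabla\zeta=\int_\Gamma\gamma w\zeta-\int_\Sigma\gamma(1-w)\zeta. \tag{11}$$

Here $J_0=f(r)\int_\Gamma m$. Taking $\zeta=1$ gives

$$I:=\int_\Gamma\gamma w=\int_\Sigma\gamma(1-w)=(J_0-J_\varepsilon)/a^2.$$

Taking $\zeta=s$ and integrating the diffusion term by parts gives

$$\int_\Omega f(w)+I\le C\varepsilon. \tag{12}$$

We claim that, for smooth $\chi\ge0$,

$$\varepsilon\int\chi\frac{|\nabla w|^2}{f(w)}\le\int\chi\,u\cdot\nabla w+C_\chi\sqrt\varepsilon, \tag{13}$$

where the quotient is read as zero on $\{f(w)=0\}$. To prove this, test (11) with $\chi\ell(w)$, where $\ell(w)=\log\frac{w+\delta}{1-w+\delta}$:

$$\varepsilon\int\chi\ell'|\nabla w|^2=\int\chi f\ell'\,u\cdot\nabla w+\int f\ell\,u\cdot\nabla\chi-\varepsilon\int\ell\,\nabla w\cdot\nabla\chi-\int_\Gamma\gamma\chi w\ell+\int_\Sigma\gamma\chi(1-w)\ell.$$

Since $\log w\le\ell\le-\log(1-w)$, we have

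$$|f\ell|\le C\sqrt f,\qquad -w\ell\le C\sqrt w,\qquad (1-w)\ell\le C\sqrt{1-w}.$$

By (12), the second, fourth and fifth terms on the right are at most $C\sqrt\varepsilon$. The primitive of $\ell$ is bounded uniformly in $\delta$, so the third term is $O(\varepsilon)$ after an integration by parts. Finally, $f\ell'\uparrow1$ on $(0,1)$ as $\delta\downarrow0$. This proves (13).

### Step 3. The limit is an $H^1$ graph

For smooth $\varphi=\varphi(y)$ we have $\int\varphi^2u\cdot\nabla w\le\int_\omega k\varphi^2dy$. As in the Modica–Mortola argument, combine (12) and (13) by Cauchy–Schwarz:

$$\limsup_{\varepsilon\to0}\int_\Omega|\varphi||\nabla w|\le C\|\varphi\|_{L^2(\omega)}. \tag{14}$$

With $\varphi=1$ this is a $BV$ bound. Together with (12), it gives $w\to\mathbf 1_E$ in $L^1$ and a.e. along a subsequence, for some set $E$. By (13), $\partial_s\mathbf 1_E\ge0$. So $E=\{s>h(y)\}$ with $0\le h\le1$.

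For $\varphi\in C_c^\infty(\omega)$, (14) gives

$$\Big|\int h\,\partial_{y_i}\varphi\,dy\Big|=\lim\Big|\int\varphi\,\partial_{y_i}w\,ds\,dy\Big|\le C\|\varphi\|_2.$$

Thus $h\in\mathcal K$.

Write $\partial w$ for the gradient in the coordinates $(s,y)$, and put $N_h=(1,-\nabla h)$. For every smooth vector field $\xi$ on $[0,1]\times\bar\omega$,

$$\int\xi\cdot\partial w\,ds\,dy\to\int_\omega\xi(h(y),y)\cdot N_h\,dy. \tag{15}$$

If $\xi$ vanishes near the walls, this follows by integration by parts, since by (12) the traces of $w$ tend to $0$ on $\Gamma$ and to $1$ on $\Sigma$. By (14), no mass of $\partial w$ concentrates at the walls, which gives the general case.

### Step 4. The obstacle problem

Let $g\in\mathcal K$ be smooth, and test (11) with $\zeta=s-g(y)$. The right side is nonpositive. In coordinates, $\nabla w\cdot\nabla\zeta\,dx=G\,\partial w\cdot\partial\zeta\,ds\,dy$. So (15) gives

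$$\limsup\frac1\varepsilon\int kf(w)\,ds\,dy\le\int_\omega GN_h\cdot N_g\,dy. \tag{16}$$

In integrals over $\omega$, the matrix $G$ is evaluated at $(h(y),y)$.

For smooth $N:\bar\omega\to\mathbb R^d$, write $|N|_G^2=GN\cdot N$. Young's inequality gives

$$2\,G\,\partial w\cdot N\le\frac{kf(w)}\varepsilon+\varepsilon\,\frac{|N|_G^2}k\,\frac{|\partial w|_G^2}{f(w)}.$$

Integrate, and use (16), then (13) with $\chi=|N|_G^2/k$, and (15). The result is

$$2\int_\omega GN_h\cdot N\le\int_\omega GN_h\cdot N_g+\int_\omega|N|_G^2.$$

Let $N\to N_h$ in $L^2$. Then $\int GN_h\cdot(N_g-N_h)\ge0$, which is (2) for smooth $g$. By density (2) holds for all $g\in\mathcal K$. By Lemma 8, $h$ is continuous. Put $S=S_h$.

### Step 5. Uniform convergence upstream

Convergence in $L^1$ would allow thin fingers of the dense phase, and these could change the exponentially small quantity $I$. We exclude them by a De Giorgi iteration.

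**Lemma 9.** If $0<3\eta<\min h$, then $w\to0$ uniformly on $\{s\le h-3\eta\}$.

*Proof.* We first choose a smooth $g$ with $h-\eta<g<h$ such that $\sigma=s-g$ satisfies $\partial_n\sigma\le0$ on the walls. Start from any smooth $g_0$ strictly between $h-\eta$ and $h$. Add $\Lambda\tau e^{-\varrho/\tau}$, where $\varrho\ge0$ is smooth and equals $\operatorname{dist}(\cdot,\partial\omega)$ near $\partial\omega$. On the walls, $\partial_n\sigma$ has the sign of $(b-A\nabla g)\cdot n_\omega\le C-c\Lambda$. So it suffices to take $\Lambda$ large and then $\tau$ small.

For $-\eta\le l\le0$ put

$$M(l)=\int_{\{\sigma<l\}}w,\qquad\zeta=\big((l-\sigma)^+\big)^2.$$

Then $M(0)\to0$. The function $\zeta$ vanishes near $\Sigma$ and satisfies $\partial_n\zeta\ge0$ on the walls. On $\Gamma$ we have $l-\sigma\ge\eta$, so $|\partial_n\zeta|\le C\zeta$ there. For $v=w$ or $v=w^2$ and small $\varepsilon$, Green's formula therefore gives

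$$-\varepsilon\int\nabla v\cdot\nabla\zeta\le C\varepsilon M(l)+\int_\Gamma\gamma v\zeta. \tag{17}$$

Test (11) with $\zeta$. Since $-u\cdot\nabla\zeta=2\kappa(l-\sigma)^+$, (17) yields

$$\int(l-\sigma)^+f(w)\le C\varepsilon M(l). \tag{18}$$

Next test (11) with $\zeta w$. The transport term is

$$\int f(w)\,u\cdot\nabla(\zeta w)=\int\big(wf(w)-\Phi(w)\big)u\cdot\nabla\zeta-\int_\Gamma m\,\Phi(w)\zeta\le CM(l).$$

Together with (17), this gives $\varepsilon\int\zeta|\nabla w|^2\le CM(l)$.

Let $P(w)=\int_0^w\sqrt f\le w$. The last bound and (18) give $\|\zeta P(w)\|_{W^{1,1}(\Omega)}\le CM(l)$. On $\{w>\frac12\}$ use the Sobolev embedding into $L^{d/(d-1)}$. On $\{w\le\frac12\}$ use $w\le2f(w)$ and (18). We obtain

$$M(l-\delta)\le C\,\frac{\varepsilon M(l)}\delta+C\Big(\frac{M(l)}{\delta^2}\Big)^{d/(d-1)}. \tag{19}$$

Put $M_i=2^{-i}M(0)$, $l_0=0$ and $l_{i+1}=l_i-C_1\big(\varepsilon+M_i^{1/(2d)}\big)$. If $C_1$ is large, (19) gives $M(l_i)\le M_i$ by induction, as long as $l_i\ge-\eta$. Since

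$$|l_i|\le C_1i\varepsilon+CM(0)^{1/(2d)},$$

we can take $\lfloor\eta/(2C_1\varepsilon)\rfloor$ steps when $\varepsilon$ is small. Hence $M(-\eta)\le Ce^{-c/\varepsilon}$.

Away from $\Sigma$, (11) is a homogeneous linear equation for $w$ of the type in (H), with $B=-(1-w)u$. So $w\le C\varepsilon^{-d}M(-\eta)\to0$ on $\{\sigma\le-2\eta\}$. This set contains $\{s\le h-3\eta\}$. ∎

### Step 6. An upper bound for $I$

We prove by an Agmon-type estimate [16] that

$$\liminf(-\varepsilon\log I)\ge D(\Gamma,S). \tag{20}$$

This is trivial if $\min h=0$. Otherwise take $0<2\eta<\min h$. Fix $c>0$ such that $cs$ is strictly subcritical, and set

$$\phi=(1-\eta)D(\cdot,S)-\eta cs.$$

By convexity, $|\nabla\phi|^2+u\cdot\nabla\phi\le-c_\eta<0$ a.e.

Let $0\le\theta\le1$ be a Lipschitz cutoff, equal to $1$ on $\{s\le h-2\eta\}$ and to $0$ on $\{s\ge h-\eta\}$. Put $\Theta=\theta e^{\phi/\varepsilon}$ and $z=\Theta w$. Testing (11) with $\Theta^2w$ gives

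$$\varepsilon\int|\nabla z|^2+\int_\Gamma\gamma z^2=\varepsilon\int w^2|\nabla\Theta|^2+\int(1-w)\big(z\,u\cdot\nabla z+wz\,u\cdot\nabla\Theta\big).$$

We estimate the right side using three facts.

- $\int z\,u\cdot\nabla z=-\frac12\int_\Gamma mz^2\le0$.
- By Lemma 9, $w\to0$ uniformly on $\operatorname{supp}\theta$. Hence $|\int wz\,u\cdot\nabla z|\le\varepsilon\int|\nabla z|^2+o(1)\,\varepsilon^{-1}\int z^2$.
- $w\nabla\Theta=z\nabla\phi/\varepsilon+we^{\phi/\varepsilon}\nabla\theta$. On $\operatorname{supp}\nabla\theta$, following the streamline to $S$ shows that $\phi\le C_0\eta$, with $C_0$ independent of $\eta$.

For small $\varepsilon$ these give

$$\int_\Gamma\gamma z^2\le\frac{-c_\eta+o(1)}\varepsilon\int z^2+C_\eta e^{2C_0\eta/\varepsilon}\le C_\eta e^{2C_0\eta/\varepsilon}.$$

On $\Gamma$ we have $z\ge w\,e^{(1-\eta)D(\Gamma,S)/\varepsilon}$. By Cauchy–Schwarz, $\liminf(-\varepsilon\log I)\ge(1-\eta)D(\Gamma,S)-C_0\eta$. Letting $\eta\to0$ proves (20).

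### Step 7. A lower bound for $I$

We use the logarithmic transformation from the PDE approach to large deviations [17] to prove that

$$\limsup(-\varepsilon\log I)\le D(S,\Sigma)\qquad\text{if }\min h>0\text{ or }\max h=1. \tag{21}$$

Take $s_0=\frac12$ if $\max h=1$, and $s_0=\frac12\min h$ otherwise. Away from $\Gamma$, the function $v=1-w$ solves a homogeneous equation of the type in (H). It tends to $1$ a.e. on the nonempty open set $\{s_0<s<h\}$. So $v>0$ on $\{s\ge s_0\}$ for small $\varepsilon$. Chaining (H) shows that $U_\varepsilon=-\varepsilon\log v\ge0$ satisfies

$$|U_\varepsilon(x)-U_\varepsilon(x')|\le C(|x-x'|+\varepsilon)\quad\text{on }\{s\ge s_0\}.$$

Start from a subsequence realising the upper limit in (21). Along a further subsequence, $U_\varepsilon$ converges uniformly to a Lipschitz function $U\ge0$, which vanishes on the closure of $\{s_0<s<h\}$. Since $I=\int_\Sigma\gamma e^{-U_\varepsilon/\varepsilon}$,

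$$-\varepsilon\log I\to\min_\Sigma U.$$

If $\max h=1$, this minimum is zero and (21) holds.

Otherwise, use the interior equation $\varepsilon\Delta v=(2v-1)\,u\cdot\nabla v$, which reads

$$|\nabla U_\varepsilon|^2-(1-2v)\,u\cdot\nabla U_\varepsilon=\varepsilon\Delta U_\varepsilon.$$

The right side tends to zero in distributions, so $\nabla U_\varepsilon$ is bounded in $L^2_{\rm loc}$. On $\{U>0\}$ we have $v\to0$ locally uniformly. Weak lower semicontinuity then gives $|\nabla U|^2\le u\cdot\nabla U$ a.e. on that set. On $\{U=0\}$ we have $\nabla U=0$ a.e. So $U$ is subcritical on $\{s>s_0\}$.

A path from $S$ to $\Sigma$ stays in $\{s\ge h\}\subset\{s>s_0\}$ after its last visit to $S$. Since $U=0$ on $S$, we conclude that $\min_\Sigma U\le D(S,\Sigma)$. This proves (21).

### Step 8. Conclusion

The symmetry $(w,u,s)\mapsto(1-w,-u,1-s)$ exchanges $\Gamma$ and $\Sigma$ and reverses the arguments of $D$. So (20) and its mirror image give

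$$\liminf(-\varepsilon\log I)\ge\max\{D(\Gamma,S),D(S,\Sigma)\}.$$

Likewise, (21) and its mirror image give

$$\limsup(-\varepsilon\log I)\le\min\{D(\Gamma,S),D(S,\Sigma)\}.$$

Indeed, if $S$ touches neither end, both versions of (21) apply. If $S$ touches an end, the version for that end applies and gives the bound $0$.

Hence (3) holds and $-\varepsilon\log I\to D(\Gamma,S)$. By Step 1 the limit does not depend on the subsequence. Returning to the original $\varepsilon$ produces the factor $a=1-2r$.

For (a), an orthogonal cross-section $S_{h_0}$ has $\mathcal F_{h_0}=0$, so $h_0$ solves (2). By Lemma 8, either $h=h_0$ or $h$ satisfies (9). When $\omega$ is an interval, (9) means $\mathcal F_h=0$.

For (b), let $\max_\Gamma V\le c\le\min_\Sigma V$. The level set $\{V=c\}$ is an orthogonal cross-section, so it solves (2). The $D$-length of a path is at least the increase of $V$ along it, with equality on streamlines. The two distances in (3) are therefore $c-\max_\Gamma V$ and $\min_\Sigma V-c$. They agree at the midpoint value, and uniqueness identifies that level set with $S_h$. ∎
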